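\documentclass[reqno,fleqn]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Domain}{\mathcal{D}}
\newcommand{\PTP}{\operatorname{PTP}}
\newcommand{\ED}{\operatorname{ED}}
\newcommand{\SURJ}{\operatorname{SURJ}}
\newcommand{\GS}{\operatorname{GapSURJ}}
\newcommand{\bdeg}{\operatorname{bdeg}}
\DeclareMathOperator*{\Exp}{\mathbf E}

\title[Approximate Degree and QMA Complexity of Surjectivity Testing]{Tight Bounds on the Vanishing-Error Approximate Degree and QMA Complexity of Surjectivity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the problem of deciding whether a mapping $[n]\to[r]$ is surjective or misses at least $\Delta$ values. Element distinctness, surjectivity, and permutation testing are special cases. We determine, up to a constant factor, the degree that a bounded polynomial needs to approximate this problem within $\eps$, for all $n,r,\eps$ and all $\Delta\le(1-\Omega(1))r$. In particular, surjectivity with range size $\lfloor cn\rfloor$ has $\eps$-approximate degree $\Theta(n^{3/4}\log^{1/4}(1/\eps))$, and surjectivity with range size $n-s>n/2$ has bounded-error approximate degree $\Theta(n^{2/3}+n^{1/2}s^{1/4})$. The first of these bounds was previously known only up to polylogarithmic factors, even for constant $\eps$.

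We also determine the quantum Merlin--Arthur (QMA) query complexity of the problem when $\Delta$ and $n-r$ are linear in $n$. With an $m$-qubit witness, $\tilde\Theta(\sqrt{n/m})$ queries are necessary and sufficient, so the QMA complexity is $\tilde\Theta(n^{1/3})$. For $r=n$, which is permutation testing, the best lower bound remains the $\Omega(n^{1/4})$ of Sherstov and Thaler.
\end{abstract}

\maketitle

\section{Introduction}

A real polynomial $p$ approximates a Boolean function $f$ within $\eps$ if $|p-f|\le\eps$ throughout the domain of $f$. The smallest degree at which this is possible is the \emph{$\eps$-approximate degree} $\deg_\eps(f)$. It bounds quantum query complexity from below, and its growth as $\eps\to0$ is a main source of lower bounds for quantum proofs. The survey~\cite{BT} describes these and other uses.

We study properties of a mapping $\phi\colon[n]\to[r]$, presented as the Boolean matrix $x$ with $x_{i,y}=1$ exactly when $\phi(i)=y$. \emph{Surjectivity} $\SURJ_{n,r}$ asks whether $\phi$ is onto. \emph{Element distinctness} $\ED_n$ is the case $r=n$. \emph{Permutation testing} $\PTP_{n,\alpha}$ is element distinctness under the promise that a negative instance has at most $\alpha n$ values in its image. The main theorem of Sherstov and Thaler~\cite{ST} states that, for constants $0<c,\alpha<1$ and $L=\ln(1/\eps)$,
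\begin{align*}
&\deg_\eps(\ED_n)=\Omega(n^{2/3}L^{1/3}),\\
&\deg_\eps(\SURJ_{n,\lfloor cn\rfloor})=\tilde\Omega(n^{3/4}L^{1/4}),\\
&\deg_\eps(\PTP_{n,\alpha})=\Omega(n^{1/3}L^{2/3}).
\end{align*}
The first and third bounds are tight. The second inherits a polylogarithmic loss from the bounded-error lower bound of Bun, Kothari, and Thaler~\cite{BKT}.

\subsection*{Vanishing-error approximate degree}
Our first result removes this loss and covers every range size.

\begin{thm}\label{thm:surj}
Let $2\le r\le n$ and $3^{-n}\le\eps\le1/3$, and put $L=\ln(1/\eps)$. Then
\[
\deg_\eps(\SURJ_{n,r})=
\begin{cases}
\Theta\bigl(\sqrt n\,(rL)^{1/4}+\sqrt{nL}\bigr)&\text{if } r\le n/2,\\[2pt]
\Theta\bigl(\sqrt n\,((n-r)L)^{1/4}+n^{2/3}L^{1/3}\bigr)&\text{if } r>n/2.
\end{cases}
\]
In particular, $\deg_\eps(\SURJ_{n,\lfloor cn\rfloor})=\Theta(n^{3/4}L^{1/4})$ for every constant $0<c<1$.
\end{thm}

\noindent
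The upper bound for $r\le n/2$ is due to Sherstov~\cite{She}, whose construction has degree $O(n^{3/4}L^{1/4})$ for all $r$. Theorem~\ref{thm:surj} shows that the construction is optimal for $r\le(1-\Omega(1))n$, and improves on it polynomially when $n-r\le n^{1-\Omega(1)}$. For constant $\eps$, surjectivity is no harder to approximate than element distinctness precisely when $n-r=O(n^{2/3})$ or $r=O(n^{2/3})$.

Theorem~\ref{thm:surj} is a special case of a formula that covers all three functions. For an integer $\Delta\ge1$, let $\GS_{n,r,\Delta}$ be the partial function that is $1$ on surjective mappings and $0$ on mappings that miss at least $\Delta$ values. For partial functions we require the approximant to lie in $[0,1]$ on \emph{every} mapping, as the acceptance probability of an algorithm does. The resulting degree is written $\bdeg_\eps$. For total functions, $\bdeg_\eps=\Theta(\deg_\eps)$. Throughout the paper we abbreviate
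\[
s=n-r,\qquad \Gamma=\Delta+L,
\]
and define
\begin{align*}
&\Phi_1=\left(\frac{n^2L^2}{\Gamma}\right)^{1/3},\qquad
\Phi_2=\sqrt{nL}\,\min\left\{\left(\frac s\Gamma\right)^{1/2},\left(\frac s\Gamma\right)^{1/4}\right\},\\
&\Phi_3=\sqrt{nL}\left(1+\frac r\Gamma\right)^{1/4},\qquad
\Phi(n,r,\Delta,L)=\begin{cases}\Phi_1+\Phi_2&\text{if }r>n/2,\\ \Phi_3&\text{if }r\le n/2.\end{cases}
\end{align*}

\begin{thm}\label{thm:gap}
Fix a constant $0<\alpha<1$. For all $r\le n$, all $1\le\Delta\le(1-\alpha)r$, and all $3^{-n}\le\eps\le1/3$,
\[
\bdeg_\eps(\GS_{n,r,\Delta})=\Theta\bigl(\Phi(n,r,\Delta,\ln(1/\eps))\bigr).
\]
\end{thm}

\noindent
To recover Theorem~\ref{thm:surj}, take $\Delta=1$ and $\alpha=1/2$, and note that $\Phi_1$ dominates when $s\le L$. At $\eps=3^{-n}$ the formula is $\Theta(n)$, the degree of exact interpolation, so smaller errors are settled too.

The case in which $\Delta$ and $s$ are linear in $n$ is known as \emph{image size testing}, and there the formula reads $\Theta(\sqrt{nL})$. For constant error, a bound of $\tilde\Omega(\sqrt n)$ was proved in~\cite{BKT}. Kayal, Magniez, Sen, and Szab\'o~\cite{KMSS} recently used moment matching to obtain an $\Omega(\sqrt n)$ quantum query bound for image size testing, and Bao, Gao, and Yao~\cite{BGY} did the same for junta testing.

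Our lower bound keeps the AND-of-ORs outline of~\cite{BKT}. That proof composes two dual polynomials and then deletes the mass on lists longer than $n$, at a logarithmic cost. We keep those lists and bound the approximant on them, using a Markov-type inequality for mixed differences whose constants do not depend on the number of variables. The same inequality lets us borrow list items from other range values, which is what handles $r$ close to $n$. Our upper bound refines Sherstov's construction so that it is accurate when few values are missing. As in~\cite{BKT}, we then multiply by a second polynomial that suppresses the remaining inputs.

\subsection*{The Merlin--Arthur model}
In a QMA query protocol for $f$, the verifier receives an $m$-qubit witness and makes $q$ quantum queries to the input. If $f(x)=1$, some witness must be accepted with probability at least $2/3$. If $f(x)=0$, every witness must be accepted with probability at most $1/3$. The QMA complexity of $f$ is the minimum of $m+q$.

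\subsection*{QMA complexity of surjectivity testing}
Improving on Aaronson~\cite{Aar}, Sherstov and Thaler~\cite{ST} proved that permutation testing requires $q=\Omega((n/m)^{1/3})$ and hence has QMA complexity $\Omega(n^{1/4})$. We extend their tradeoff to smaller ranges, where it becomes polynomially stronger, and we give a protocol that matches it.

\begin{thm}\label{thm:qma}
Fix constants $0<\alpha,\delta<1$. Let $r\le n$, $\delta n\le\Delta\le(1-\alpha)r$, and $1\le m\le n$. The least query cost of a QMA protocol for $\GS_{n,r,\Delta}$ with witness length $m$ is
\[
\Omega\left(\left(\frac nm\right)^{1/3}+\left(\frac{n-r}{m}\right)^{1/2}\right)
\qquad\text{and}\qquad
O\left(\left(\frac{n\log n}{m}\right)^{1/2}\right).
\]
In particular, if $r\le(1-\delta)n$, then the QMA complexity lies between $\Omega(n^{1/3})$ and $O((n\log n)^{1/3})$.
\end{thm}

\noindent
Thus the exponent is exactly $1/3$ as soon as the range is smaller than the domain by any constant fraction. We do not settle the case $r=n$, where our lower bound equals that of~\cite{ST}. The general form of the lower bound, Theorem~\ref{thm:qma-general}, also gives $\Omega(n^{3/7})$ for $\SURJ_{n,\lfloor cn\rfloor}$. Bun, Juvekar, and King~\cite{BJK} proved this last bound up to logarithmic factors.

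\section{Preliminaries}

We write $\NN=\{0,1,2,\dots\}$ and $t_+=\max\{t,0\}$. For a vector $v$, we let $|v|$ denote its $\ell_1$ norm and $\Sigma v$ the sum of its entries. Constants in lower bounds may depend on $\alpha$. Multiplying $L$ by a constant changes $\Phi$ by at most a constant factor, and $\Phi=O(n)$ when $L=O(n)$.

\subsection{Polynomials}
Let $E_y$ be the operator that increases the $y$th argument of a polynomial by $1$, and put $\nabla_y=E_y-1$. For a multi-index $a$, put $\nabla^a=\prod_y\nabla_y^{a_y}$ and $\binom ua=\prod_y\binom{u_y}{a_y}$. Newton's formula states that $G(v+u)=\sum_a\nabla^aG(v)\binom ua$ for every polynomial $G$. We use the following consequences of the Markov brothers' inequalities~\cite{Riv}.

\begin{fact}\label{fact:markov}
Let $g(t)=\sum_kg_kt^k$ have degree at most $d$, with $|g|\le1$ on $[0,1]$. Then $|g'|\le2d^2$ on $[0,1]$, and $|g_k|\le(2d)^{2k}/(2k)!$ for all $k$. In particular, $\sum_k|g_k|\le e^{2d}$.
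\end{fact}

Composing with a majority polynomial of constant degree shows that $\bdeg_{\eps^C}(f)=O(\bdeg_\eps(f))$ for every constant $C$ and all $\eps\le1/3$. Together with an affine rescaling, this gives $\bdeg_\eps(f)=\Theta(\deg_\eps(f))$ for total $f$.

\subsection{Mappings and their frequencies}
Let $\Domain_{n,r}$ be the set of matrices that encode mappings $\phi\colon[n]\to[r]$. Every function on $\Domain_{n,r}$ is a polynomial of degree at most $n$. The \emph{frequency vector} of $\phi$ has entries $z_y=\sum_ix_{i,y}$. The next fact is due to Ambainis~\cite{Amb}.

\begin{fact}\label{fact:sym}
Let $p$ be a polynomial of degree $d$ on $\Domain_{n,r}$, and let $\bar p(x)$ be the average of $p$ over all row and column permutations of $x$.
\begin{enumerate}
\item There is a symmetric polynomial $P$ of degree at most $d$ such that $\bar p(x)=P(z_1,\dots,z_r)$.
\item If $r=n\le N$, then $\bar p$ extends to a polynomial of degree at most $d$ on $\Domain_{n,N}$ whose value depends only on the multiset of nonzero frequencies.
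\end{enumerate}
\end{fact}

We need the one-sided form of the lower bound for permutation testing \cite[Theorem~1.1 and Proposition~4.1]{ST}.

\begin{thm}[Sherstov and Thaler]\label{thm:st}
Fix $0<\beta<1$ and let $3^{-N}\le\eps\le1/3$. If $|p|\le\eps$ on the negative instances of $\PTP_{N,\beta}$ and $p\ge1-\eps$ on the positive instances, then $\deg p=\Omega(N^{1/3}\log^{2/3}(1/\eps))$.
\end{thm}

\subsection{Probability and quantum queries}
A binomial variable $X$ with mean $\mu$ satisfies the Chernoff bounds $\Pr[X\le\mu/2]\le e^{-\mu/8}$, $\Pr[X\ge2\mu]\le e^{-\mu/3}$, and $\Pr[X\ge t]\le2^{-t}$ for $t\ge6\mu$. By negative association~\cite{DR}, the same bounds hold for the number of distinct elements of a fixed set that occur in a uniform sample, taken with or without replacement.

If at least $t$ out of $n$ items are solutions, Grover search finds one with probability at least $1/2$ using $O(\sqrt{n/t})$ queries. It never reports a false solution~\cite{BBHT}. The acceptance probability of a $q$-query quantum algorithm is a polynomial of degree at most $2q$ on $\Domain_{n,r}$~\cite{BBCMW,AS}.

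\section{Approximate Degree Lower Bounds}

This section proves the lower bound in Theorem~\ref{thm:gap}. With QMA in mind, we work with a weak form of approximation. An \emph{$L$-separator} for $\GS_{n,r,\Delta}$ is a polynomial $p\colon\Domain_{n,r}\to[0,1]$ with $p\ge e^{-L}$ on positive instances and $p\le e^{-3L}$ on negative instances. Our main tool is the following inequality.

\begin{prop}\label{prop:diff}
Let $G$ be a polynomial of degree at most $d\le N$, in any number of variables, such that $|G(u)|\le1$ for all nonnegative integer vectors $u$ with $|u|\le N$. Put $\sigma=30d^2/N$. Then for every multi-index $a$ and every integer vector $v$,
\[
|\nabla^aG(0)|\le\frac{\sigma^{|a|}}{|a|!},\qquad
|\nabla^aG(v)|\le\frac{\sigma^{|a|}}{|a|!}\exp\bigl(\sigma+2\sqrt{\sigma|v|}\bigr).
\]
\end{prop}

\begin{proof}
Write $c_a=\nabla^aG(0)$ and $(N)_k=N(N-1)\cdots(N-k+1)$. Given $\lambda\ge0$ with $|\lambda|\le1$, perform $N$ independent trials, each with outcome $y$ with probability $\lambda_y$ and with no outcome otherwise. If $u$ counts the outcomes, then
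\[
g(\lambda):=\Exp G(u)=\sum_ac_a\,(N)_{|a|}\frac{\lambda^a}{a!}
\]
is at most $1$ in absolute value. Let $g_k$ be the homogeneous part of $g$ of degree $k\le d$. Fact~\ref{fact:markov}, applied along rays, gives $|g_k(\lambda)|\le|\lambda|^k(2d)^{2k}/(2k)!$ for all $\lambda\ge0$. For $|a|=k$ we have $c_a(N)_k=\nabla^ag_k(0)$, which is a signed sum of $2^k$ values of $g_k$ at nonnegative points of norm at most $k$. Therefore
\[
|c_a|\le\frac{(2k)^k(2d)^{2k}}{(2k)!\,(N)_k}\le\frac{(4e^2d^2/N)^k}{k!}\le\frac{\sigma^k}{k!},
\]
where the second step uses $k^k\le e^kk!$, $(2k)!\ge2^k(k!)^2$, and $(N)_k\ge(N/e)^k$. Since $c_a=0$ for $|a|>d$, the first claim follows.

For the second claim, write $\nabla^aG(v)=\sum_bc_{a+b}\binom vb$. For any $\theta>0$,
\[
|c_{a+b}|\le\frac{\sigma^{|a|}}{|a|!}\cdot\frac{\sigma^{|b|}}{|b|!}\le\frac{\sigma^{|a|}}{|a|!}\,e^{\sigma(1+\theta)}(1+\theta)^{-|b|}.
\]
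Moreover, $|\binom{v_y}{i}|$ is at most the coefficient of $t^i$ in $(1-t)^{-|v_y|}$. Hence
\[
\sum_b\left|\binom vb\right|(1+\theta)^{-|b|}\le\left(1+\frac1\theta\right)^{|v|}\le e^{|v|/\theta}.
\]
It remains to take the infimum over $\theta$.
\end{proof}

\subsection{Warmup}
A direct application of Proposition~\ref{prop:diff} handles errors that are exponentially small in the range size.

\begin{prop}\label{prop:warmup}
Fix $c>0$. Let $r\le n/2$, $\Delta<r$, and $cr\le L=O(n)$. A polynomial that approximates $\GS_{n,r,\Delta}$ within $e^{-3L}$, where $L\ge1$, has degree $d=\Omega(\sqrt{nL})=\Omega(\Phi_3)$.
\end{prop}

\begin{proof}
We may assume that $d\le s$, because $s\ge n/2$. With $P$ as in Fact~\ref{fact:sym}, put
\[
G(u)=e^{3L}\bigl(1-P(1+u_1,\dots,1+u_{r-1},1+s-\Sigma u)\bigr).
\]
Then $|G(u)|\le1$ for $u\in\NN^{r-1}$ with $|u|\le s$. If $v$ has $\Delta$ entries equal to $-1$ and the rest equal to $0$, then $G(v)\ge e^{3L}-1\ge e^{2L}$. Proposition~\ref{prop:diff} gives $\sigma+2\sqrt{\sigma\Delta}\ge2L$ for $\sigma=30d^2/s$. Since $\Delta\le L/c$, this forces $\sigma=\Omega(L)$.
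\end{proof}

\subsection{The collision term}
The bound $\Phi_1$ comes from Theorem~\ref{thm:st} by subsampling, as in the reduction from the collision problem to element distinctness~\cite{AS}.

\begin{prop}\label{prop:collision}
Let $r>n/2$, $r\ge2/\alpha$, $\Delta\le(1-\alpha)r$, and $2\le L\le r-1$. Every $L$-separator for $\GS_{n,r,\Delta}$ has degree $\Omega(\Phi_1)$.
\end{prop}

\begin{proof}
Put $n_0=r-1$. Fix the last $s+1$ items of the list to the value $r$, and confine the others to $[n_0]$. This gives a polynomial $p\colon\Domain_{n_0,n_0}\to[0,1]$ that is at least $e^{-L}$ on permutations and at most $e^{-3L}$ when $\Delta$ or more values are missing. Note that $\Delta\le(1-\alpha/2)n_0$. If $\Gamma\ge n_0/1000$, we are done by applying Theorem~\ref{thm:st} to $e^Lp$, with $\beta=\alpha/2$ and $\eps=e^{-L}$.

Otherwise, put $N=\lceil n_0^2/(1000\Gamma)\rceil$, so that $n_0\le N\le n_0^2/(500\Gamma)$. Extend $\bar p$ to $\Domain_{n_0,N}$ by Fact~\ref{fact:sym}. For $\phi\colon[N]\to[N]$, let $p'(\phi)$ be the average of $\bar p$ over the restrictions of $\phi$ to $n_0$-element subsets of $[N]$. Then $\deg p'\le\deg p$, and $p'\ge e^{-L}$ on permutations.

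Suppose that $\phi$ takes at most $N/2$ values. Then it has at least $N/4$ disjoint colliding pairs. Select each position independently with probability $n_0/(2N)$. The expected number of these pairs that are selected is at least $n_0^2/(16N)\ge31\Gamma$. Except with probability $e^{-31\Gamma/8}+e^{-n_0/6}\le2e^{-3L}$, we select at least $\Delta$ pairs and at most $n_0$ positions. Padding the selection at random shows that a uniform $n_0$-subset contains $\Delta$ of the pairs with probability at least $1-2e^{-3L}$. On such a subset, $\phi$ takes at most $n_0-\Delta$ values. Hence $0\le p'(\phi)\le3e^{-3L}$.

Theorem~\ref{thm:st}, applied to $e^Lp'$ with $\beta=1/2$ and $\eps=e^{-L}$, now gives degree $\Omega(N^{1/3}L^{2/3})=\Omega(\Phi_1)$.
\end{proof}

\subsection{Matching moments}
For the terms $\Phi_2$ and $\Phi_3$, we draw frequencies from two distributions that low-degree polynomials cannot tell apart. The construction is a variant of the dual polynomials for OR in~\cite{Spa,BKT}. The scale $h$ keeps the mean frequency close to $1$.

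\begin{prop}\label{prop:moments}
Let $A,D\ge2$ and $h\ge4A$ be integers, and put $T=hD^2$. There are probability distributions $\mu_0,\mu_1$ on $\{0,1,\dots,T\}$ such that:
\begin{enumerate}
\item $\mu_0$ and $\mu_1$ have the same moments up to order $D$;
\item $\mu_1(0)=0$ and $\mu_0(0)\ge1-3/(A-1)$;
\item $\Exp e^{(X-1)/T}\le e^{22A/(hT)}$ for $X$ drawn from either distribution.
\end{enumerate}
\end{prop}

\begin{proof}
Interpolate at the $D+2$ nodes $1,A,h,4h,\dots,D^2h$. Every polynomial $f$ of degree at most $D$ satisfies $f(0)=\sum_x\ell_xf(x)$, where $\ell_x=\prod_{x'\ne x}x'/(x'-x)$. Here $\ell_1>0>\ell_A$, and
\begin{align*}
|\ell_A|&=\frac1{A-1}\prod_{i=1}^D\left(1-\frac A{hi^2}\right)^{-1}\le\frac{1}{(A-1)(1-\pi^2/24)}\le\frac2{A-1},\\
|\ell_{hi^2}|&=\frac1{hi^2-1}\cdot\frac A{hi^2-A}\cdot\frac{2(D!)^2}{(D-i)!\,(D+i)!}\le\frac{8A}{(hi^2)^2}.
\end{align*}
Let $Z=\sum_x(\ell_x)_+=1+\sum_x(-\ell_x)_+$. The bounds above give $1\le Z\le1+3/(A-1)$. Set $\mu_0(0)=1/Z$, and at each node set $\mu_0(x)=(-\ell_x)_+/Z$ and $\mu_1(x)=(\ell_x)_+/Z$. Then (1) and (2) hold.

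Under $\mu_1$ we have $\Exp(X-1)\le\sum_i8A/(hi^2)\le14A/h$ and $\Exp(X-1)^2\le8AD$. By (1), the same is true under $\mu_0$. Now (3) follows from $e^t\le1+t+t^2$ for $t\le1$.
\end{proof}

\subsection{Overdrawn frequencies}
Independent frequencies may add up to more than the number of list items set aside for them. The next proposition bounds the damage. The point is that the bound is governed by the number $N$ of all the \emph{other} items, which will be $\Omega(n)$ even when $s$ is small.

\begin{prop}\label{prop:borrow}
Let $P$ have degree at most $d$, with $|P|\le1$ on all vectors in $\NN^r$ of norm $n$. Fix $\iota\in\NN^{r-M-1}$ with $d\le N:=|\iota|\le n$. Put $B=n-N$, $\tau=180d^2/N$, and
\[
Q(z)=P(B-\Sigma z,\,z,\,\iota),\qquad w(z)=\exp\Bigl(\tau+2\sqrt{\tau(|z|-B)_+}\Bigr).
\]
Then $|\nabla^aQ(z)|\le w(z)\,\tau^{|a|}/|a|!$ for all $a,z\in\NN^M$.
\end{prop}

\begin{proof}
Write $z=z^*+v$ with $z^*,v\in\NN^M$, $|z^*|\le B$, and $|v|=(|z|-B)_+$. Let $\zeta=(B-|z^*|,z^*)$, with coordinates numbered $0,1,\dots,M$. Regard $\iota$ as an urn of $N$ colored balls. For $u\in\NN^{M+1}$ with $|u|\le N$, draw $|u|$ balls without replacement, let $H$ count their colors, and put $G(u)=\Exp P(\zeta+u,\iota-H)$. Then $|G(u)|\le1$.

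Expand $P(\xi,\iota-H)=\sum_bP_b(\xi)\binom Hb$, where $\deg P_b\le d-|b|$ and $P_0(\xi)=P(\xi,\iota)$. Taking expectations gives
\[
G(u)=\sum_{|b|\le d}P_b(\zeta+u)\binom\iota b\binom{\Sigma u}{|b|}\binom N{|b|}^{-1}.
\]
So $G$ is a polynomial of degree at most $d$, and $G(u)=P(\zeta+u,\iota)$ whenever $\Sigma u=0$. Since $E_yE_0^{-1}-1=(\nabla_y-\nabla_0)E_0^{-1}$, we obtain, with $k=|a|$,
\[
\nabla^aQ(z)=\prod_{y=1}^M(\nabla_y-\nabla_0)^{a_y}\,G(-|v|-k,\,v).
\]
By Proposition~\ref{prop:diff} with $\sigma=\tau/6$, the absolute value is at most
\[
\frac{(2\sigma)^k}{k!}\exp\Bigl(\sigma+2\sqrt{\sigma(2|v|+k)}\Bigr)
\le\frac{(2e\sigma)^k}{k!}\exp\Bigl(2\sigma+2\sqrt{2\sigma|v|}\Bigr)
\le\frac{\tau^k}{k!}\,w(z).\qedhere
\]
\end{proof}

\subsection{Surjectivity testing}
We can now prove the main lower bound.

\begin{thm}\label{thm:separator}
For every $0<\alpha<1$ there are an integer $L_0\ge2$ and a constant $c>0$ with the following property. If $1\le\Delta\le(1-\alpha)r$ and $L_0\le L\le cr$, then every $L$-separator for $\GS_{n,r,\Delta}$ has degree $\Omega(\Phi(n,r,\Delta,L))$.
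\end{thm}

\begin{proof}
We choose a small $c_1$, a large $L_0$, a large $C$, and a small $c$, in this order and depending only on $\alpha$. In particular, $r\ge L_0/c$ is large. Let $d$ be the degree of the separator. For $r>n/2$, Proposition~\ref{prop:collision} gives $d=\Omega(\Phi_1)$. We may therefore assume that $s\ge1$.

\smallskip\noindent\emph{Step 1: Parameters.}
Put $\beta=\alpha/16$, $A=\lceil3/\beta\rceil+1$, and
\begin{align*}
&k_0=\left\lceil\frac\Delta{1-2\beta}+\frac{2L}{\beta^2}\right\rceil,
&&M=\min\bigl\{\lfloor(1-\alpha/2)r\rfloor,\;2k_0+s\bigr\},\\
&K=\bigl\lfloor c_1L\sqrt{M/\Gamma}\bigr\rfloor,
&&h=\lceil88A(1+M/s)\rceil.
\end{align*}
Then $\Gamma\le k_0=O(\Gamma)$ and $k_0\le(1-3\alpha/4)r$, whence $M-k_0\ge\alpha M/8$. With $c_1\le\alpha/8$ and $L_0\ge2/c_1$, we have $K=\Theta(L\sqrt{M/\Gamma})$ and $c_1L/2\le K\le\alpha M/8$.

If $r\le n/2$, then $M=\Theta(r)$ and $h=O(1)$, so $\sqrt{nK/h}=\Omega(\Phi_3)$. If $r>n/2$, then $M=\Theta(\Gamma+s)$ and $h=O(1+\Gamma/s)$, so $\sqrt{nK/h}=\Omega(\Phi_2)$. It thus suffices to prove that
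\begin{equation}\label{eq:goal}
d^2=\Omega(nK/h).
\end{equation}
In doing so, we may assume that
\begin{equation}\label{eq:room}
M/K\ge Ch^3.
\end{equation}
For $r\le n/2$, this holds because $h=O(1)$, $M/K\ge\sqrt{M/L}$, and $c$ is small. If it fails for $r>n/2$, then $nK/h=O(nK^{4/3}M^{-1/3})=O((n^2K^2/M)^{2/3})=O(\Phi_1^2)$, and (\ref{eq:goal}) is already known.

Let $P$ be the symmetric polynomial obtained from the separator by Fact~\ref{fact:sym}. Fix $\iota\in\NN^{r-M-1}$ with positive entries and norm $N=r-M-1+\lfloor s/2\rfloor\ge\alpha n/4$. Define $Q,w,\tau$ as in Proposition~\ref{prop:borrow}, with $B=M+1+\lceil s/2\rceil$. We will prove (\ref{eq:goal}) by deriving a contradiction from
\begin{equation}\label{eq:small}
\tau h\le K/e^3.
\end{equation}
This inequality implies $d\le N$, so Proposition~\ref{prop:borrow} applies.

Finally, take $\mu_0,\mu_1$ and $T=hD^2$ from Proposition~\ref{prop:moments}, where
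\[
D=\lceil\ln(M/K)+3L/K+3\rceil.
\]
Since $L/K=O(1)$ and $M/K\ge C$, a large enough $C$ ensures that
\begin{equation}\label{eq:D}
(M/K)^{1/3}\ge2D^4.
\end{equation}

\smallskip\noindent\emph{Step 2: A function of one variable.}
For $0\le i\le M$, let $R(i)=\Exp Q(z)$, where $z$ is drawn from $\mu_0^{\otimes i}\otimes\mu_1^{\otimes(M-i)}$. Put $Y=|z|-M-s/2$. By Proposition~\ref{prop:moments}(3) and the choice of $h$, we have $\Exp e^{Y/T}\le e^{-s/(4T)}$. When $Y>0$,
\[
w(z)\le\exp\bigl(\tau+2\sqrt{\tau Y}\bigr)\le\exp(2\tau T+Y/T).
\]
Now $2\tau T\le KD^2$ by (\ref{eq:small}), while (\ref{eq:room}) and (\ref{eq:D}) give
\[
\frac s{4T}\ge\frac M{h^2D^2}\ge\frac{K(M/K)^{1/3}}{D^2}\ge2KD^2.
\]
Consequently, for every $i$,
\begin{equation}\label{eq:tail}
\Exp\bigl[w(z)\mathbf 1_{Y>0}\bigr]\le e^{-KD^2}\le e^{-3L}.
\end{equation}
Since $w\ge\max\{1,|Q|\}$, this bounds both the probability that $Y>0$ and the contribution of that event to $R(i)$.

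When $Y\le0$, the vector $(B-|z|,z,\iota)$ is a frequency vector whose only zero entries are those of $z$. For $i=0$ there are no such entries. For $i\ge k_0$, the bound $\mu_0(0)\ge1-\beta$ and Hoeffding's inequality show that there are at least $(1-2\beta)i\ge\Delta$ of them, except with probability $e^{-2\beta^2i}\le e^{-3L}$. Hence
\begin{equation}\label{eq:R}
R(0)\ge e^{-L}-2e^{-3L},\qquad|R(i)|\le3e^{-3L}\quad(k_0\le i\le M).
\end{equation}

\smallskip\noindent\emph{Step 3: Truncation to degree $K$.}
Write $\mu_0=\mu_1+(\mu_0-\mu_1)$. Since $Q$ is symmetric,
\[
R(i)=\sum_{k=0}^M\binom ik\rho_k,\qquad
\rho_k=\bigl\langle Q,(\mu_0-\mu_1)^{\otimes k}\otimes\mu_1^{\otimes(M-k)}\bigr\rangle.
\]
Fix $k>K$, and expand $Q$ by Newton's formula around $0$ in its first $k$ variables. The inner product of $\binom{\cdot}{a_y}$ with $\mu_0-\mu_1$ vanishes for $a_y\le D$, and is always at most $\binom T{a_y}$ in absolute value. Proposition~\ref{prop:borrow}, the monotonicity of $w$, and Vandermonde's identity therefore give
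\[
|\rho_k|\le\Exp_{z\sim\mu_1^{\otimes M}}[w(z)]\sum_{t\ge k(D+1)}\frac{\tau^t}{t!}\binom{kT}t.
\]
By (\ref{eq:small}), the $t$th term is at most $(e^2\tau kT/t^2)^t\le(e^2\tau h/k)^t\le e^{-t}$. By (\ref{eq:tail}), the expectation is at most $e^\tau+1\le2e^k$. So $|\rho_k|\le4e^{-kD}$. The polynomial $\tilde R(i)=\sum_{k\le K}\binom ik\rho_k$ thus satisfies, for $0\le i\le M$,
\[
|R(i)-\tilde R(i)|\le4\sum_{k>K}\left(\frac{eM}K\,e^{-D}\right)^k\le4\sum_{k>K}e^{-(2+3L/K)k}\le e^{-3L}.
\]

\smallskip\noindent\emph{Step 4: Extrapolation.}
By (\ref{eq:R}), we have $|\tilde R|\le4e^{-3L}$ on $\{k_0,\dots,M\}$ and $\tilde R(0)\ge e^{-L}-3e^{-3L}$. Apply Proposition~\ref{prop:diff} in one variable, with $v=-k_0$ and
\[
\sigma=\frac{30K^2}{M-k_0}\le\frac{240c_1^2L^2}{\alpha\Gamma}.
\]
Since $L\le\Gamma$ and $k_0=O(\Gamma)$, a small enough $c_1$ makes $\sigma+2\sqrt{\sigma k_0}\le L$. Then $|\tilde R(0)|\le4e^{-2L}$, which is a contradiction for $L\ge2$.
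\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
Put $L=\max\{L_0,\ln(1/\eps)\}$. At the cost of a constant factor in the degree, we may assume that the approximant has error $e^{-3L}$. It is then an $L'$-separator for all $1\le L'\le L$. If $L\le cr$, apply Theorem~\ref{thm:separator}. If $L>cr$ and $r\le n/2$, apply Proposition~\ref{prop:warmup}. If $L>cr\ge L_0$ and $r>n/2$, Theorem~\ref{thm:separator} with $L'=cr$ gives degree $\Omega(n)$. In the remaining case $n=O(1)$, and it suffices that the function is not constant.
\end{proof}

\section{Approximate Degree Upper Bounds}

In this section $L=\lceil\log_2(1/\eps)\rceil+3$. It is enough to find a polynomial $p$ with error $\eta=2^{1-L}$ such that $|p|\le1+\eta$ on $\Domain_{n,r}$. Indeed, $p^2/(1+\eta)^2$ then takes values in $[0,1]$ and has error at most $4\eta\le\eps$.

For a mapping $\phi$, let $j$ be the number of missing values. Let $U$ be the set of positions that share their value with another position, and put $u=|U|$. Then
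\begin{equation}\label{eq:counts}
\sum_y|1-z_y|=s+2j,\qquad u\ge j,\qquad u\le2s\ \text{ if }j=0.
\end{equation}

\subsection{Two univariate polynomials}
Let $T_D$ be the Chebyshev polynomial of degree $D$, and put $\kappa_D(t)=(1-T_D(1-2t))/(2D^2t)$. This polynomial has degree $D-1$ and satisfies $\kappa_D(\sin^2\theta)=(\sin D\theta/(D\sin\theta))^2$. Using Fact~\ref{fact:markov} for the lower bound, we get
\begin{equation}\label{eq:fejer}
(1-2D^2t)_+\le\kappa_D(t)\le\min\{1,1/(D^2t)\},\qquad0\le t\le1.
\end{equation}
We also use the familiar small-error approximant for NOR with roots at the first few integers~\cite{KLS,BCWZ}, in a form whose error keeps decaying.

\begin{prop}\label{prop:nor}
For integers $N,g\ge1$ there is a polynomial $\nu_{N,g}$ of degree at most $g+4\sqrt{Ng}$ with $\nu_{N,g}(0)=1$ and $|\nu_{N,g}(t)|\le2^{-g}(1+t/g)^{-g}$ for $t=1,2,\dots,N$.
\end{prop}

\begin{proof}
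Take $\kappa_D(t/N)^{2g}\prod_{i=1}^g(1-t/i)$ with $D=\lceil2\sqrt{N/g}\rceil$. It vanishes at $1,\dots,g$. For $g<t\le N$, its absolute value is at most $(g/(4t))^{2g}(et/g)^g\le(g/(4t))^g$.
\end{proof}

\subsection{Few missing values}
Following Sherstov~\cite{She}, we expand a polynomial in $j$ into conjunctions and approximate each one. The new ingredient is a factor $\pi_S$ that discards every conjunction involving a value of frequency $1$. It lets $s$ take the place of $r$.

\begin{prop}\label{prop:few}
Let $M\ge\Gamma+\min\{r,s\}$ be an integer, and put $K=\lceil7L\sqrt{M/\Gamma}\rceil$. There are a polynomial $p_1$ of degree $O(K+\sqrt{nK})$ on $\Domain_{n,r}$ and a function $\psi\colon\{0,\dots,M\}\to[-1,1]$, with $\psi(0)=1$ and $|\psi|\le2^{-L}$ on $\{\Delta,\dots,M\}$, such that
\[
|p_1-\psi(j)|\le2^{-K}\quad\text{if }j\le M,\qquad
|p_1|\le(3e^{11}j/M)^K\quad\text{if }j>M.
\]
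\end{prop}

\begin{proof}
If $L\ge\Delta$, take $\psi=\nu_{M,L}$. Otherwise, take $\psi(t)=\kappa_D(t/M)^L$ with $D=\lceil\sqrt{2M/\Delta}\rceil$. In both cases $\deg\psi\le K$, and by interpolation we may also assume that $\deg\psi\le M$. By Proposition~\ref{prop:diff},
\[
\psi(t)=\sum_{i\le K}\psi_i\binom ti,\qquad|\psi_i|\le\frac{(30K^2/M)^i}{i!}.
\]
For $S\subseteq[r]$, let $\pi_S=1$ if $r\le s$ and $\pi_S=\prod_{y\in S}(1-z_y)$ if $r>s$. Define
\[
p_1=\sum_{|S|\le K}\psi_{|S|}\,\pi_S\;\nu_{n,20K}\Bigl(\sum_{y\in S}z_y\Bigr).
\]
The sets that consist of missing values contribute exactly $\psi(j)$. For every other set, the last factor is at most $2^{-20K}$ in absolute value.

Put $W=3\max\{M,j\}$. By (\ref{eq:counts}), we have $\sum_{|S|=i}|\pi_S|\le W^i/i!$ for either definition of $\pi_S$. Hence
\[
\sum_{|S|\le K}|\psi_{|S|}\pi_S|\le\left(\frac WM\right)^K\sum_i\frac{(30K^2)^i}{(i!)^2}\le\left(\frac{e^{11}W}M\right)^K,
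\]
using $\sum_it^i/(i!)^2\le e^{2\sqrt t}$. Both claims follow because $3e^{11}\le2^{19}$.
\end{proof}

\subsection{Many missing values}
To cancel the growth of $p_1$, we need a polynomial that is close to $1$ on surjections and decays like $j^{-K}$. It samples positions and checks that they take part in no collision. The balance between reading positions and approximating conjunctions is that of Sherstov's polynomial for element distinctness~\cite{She}.

\begin{prop}\label{prop:many}
Let $H\ge\max\{s,1\}$, and let $K,D\ge1$ be integers with $100HD^2\le n$. There is a polynomial $p_2$ of degree $O(Kn/(HD)+\sqrt{nKD}\,)$ with $|p_2|\le1+2^{-K}$ on $\Domain_{n,r}$ and
\[
|p_2-1|\le2^{1-K}\quad\text{if }j=0,\qquad|p_2|\le2(800H/j)^K\quad\text{if }j\ge1.
\]
\end{prop}

\begin{proof}
Put $k=\lfloor n/(100HD^2)\rfloor$, so that $n/(200H)\le D^2k\le n/(100H)$. Define
\[
\xi=(1-u/n)^k,\qquad\lambda=\xi\,\kappa_D(1-\xi),\qquad
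b=\sum_{i=K}^{2K}\binom{2K}i\lambda^i(1-\lambda)^{2K-i}.
\]
If $j=0$, then (\ref{eq:counts}) and (\ref{eq:fejer}) give $1-\lambda\le3D^2(1-\xi)\le6D^2kH/n\le1/8$. Therefore $1-b\le(4(1-\lambda))^K\le2^{-K}$. If $j\ge1$, then
\[
\lambda\le\frac\xi{D^2(1-\xi)}\le\frac n{D^2ku}\le\frac{200H}j,
\]
and therefore $b\le(4\lambda)^K\le(800H/j)^K$. It remains to approximate $b$. If $Kk>n$, exact interpolation is within the degree bound, so assume that $Kk\le n$.

As a polynomial in $\xi$, the function $b$ maps $[0,1]$ into itself. By Fact~\ref{fact:markov}, $b=\sum_{i=K}^{2KD}b_i\xi^i$ with $\sum_i|b_i|\le e^{4KD}$. For $S\subseteq[n]$, let $c(S)$ be the number of positions $\ell$ such that $\phi(\ell)\in\phi(S\setminus\{\ell\})$. Then $c(S)\ge|S\cap U|$, and $c(S)=0$ when $S\cap U=\varnothing$. Once the values of $\phi$ on $S$ are fixed, $c(S)$ is an affine function of $x$. Let $S_i$ be the set of positions hit by $ik$ independent uniform draws, and put
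\[
p_2=\sum_{i=K}^{2KD}b_i\,\Exp\nu_{n,16KD}(c(S_i)).
\]
This polynomial has degree $O(KDk+\sqrt{nKD})$, as required.

We have $\Pr[c(S_i)=0]=\xi^i$. Since $e^42^{-16}\le2^{-10}$ and $(1+t/g)^{-g}$ decreases with $g$,
\[
|p_2-b|\le2^{-10KD}\,\Exp(1+X/K)^{-K},\qquad X=|S_K\cap U|.
\]
This is always at most $2^{-K}$. For $j\ge1$, the mean of $X$ is $\mu\ge uKk/(2n)$, and the Chernoff bound gives
\[
\Exp(1+X/K)^{-K}\le e^{-\mu/8}+\left(\frac{2K}\mu\right)^K\le2\left(\frac{8K}\mu\right)^K\le2\left(\frac{3200D^2H}j\right)^K.
\]
As $D^22^{-10D}\le2^{-10}$, we conclude that $|p_2-b|\le(800H/j)^K$.
\end{proof}

\subsection{Large gaps}
When $\Delta$ is much larger than $s$ and $\sqrt{nL}$, a variant of the collision algorithm of Brassard, H{\o}yer, and Tapp~\cite{BHT} does better.

\begin{prop}\label{prop:algorithm}
If $\Delta\ge200s$ and $\Delta^2\ge200^3nL$, then $\GS_{n,r,\Delta}$ has a quantum algorithm with error $2^{1-L}$ and query cost $O(\Phi_1+\Phi_2)$.
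\end{prop}

\begin{proof}
Put $k=\lfloor\min\{nL/s,(n^2L^2/\Delta)^{1/3}\}\rfloor$. The hypotheses give $L\le\Delta$ and $100nL/\Delta\le k\le n$. Query a uniformly random set $S$ of $k$ positions, and mark those that collide within $S$. Then run $100L$ rounds. In each round, use $O(n/\sqrt{k\Delta})$ queries to search for a position outside $S$ that collides with an unmarked position of $S$, and mark the latter if the search succeeds. Reject if and only if at least $12L$ positions end up marked. The query cost is $O(k+Ln/\sqrt{k\Delta})=O(\Phi_1+\Phi_2)$.

Only positions in $S\cap U$ are ever marked. On a positive instance, $\Exp|S\cap U|\le2sk/n\le2L$, so the rejection probability is at most $2^{-12L}$.

On a negative instance, $|S\cap U|\ge k\Delta/(2n)$ except with probability $e^{-12L}$. In that event, as long as fewer than $12L$ positions are marked, at least $k\Delta/(4n)$ positions of $S\cap U$ are unmarked. They have distinct values, each of which also occurs outside $S$. So each round succeeds with probability at least $1/2$, and the probability that fewer than $12L$ positions are marked in the end is at most $e^{-6L}$.
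\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
If $r\le n/2$, apply Proposition~\ref{prop:few} with $M=\Gamma+r$. Then $j\le M$ on all inputs and $K=O(n)$. So $p_1$ is the required approximant, of degree $O(\sqrt{nK})=O(\Phi_3)$.

Now let $r>n/2$. Put $H=\Gamma+s$, and apply Proposition~\ref{prop:few} with $M=\lceil4800e^{11}\rceil H$. Then $7L\le K=\Theta(L\sqrt{H/\Gamma})=O(H)$. If $100H>n$, then again $j\le M$ on all inputs, and we take $p=p_1$. Otherwise, Proposition~\ref{prop:many} admits a choice $D=\Theta(1+(Kn/H^2)^{1/3})$, and we take $p=p_1p_2$. This product has the required accuracy and magnitude for $j\le M$. For $j>M$,
\[
|p|\le2\,(2400e^{11}H/M)^K\le2^{1-K}.
\]
In either case,
\begin{equation}\label{eq:upper}
\deg p=O\bigl((n^2K^2/H)^{1/3}+\sqrt{nK}\bigr)=O\bigl(\Phi_1+\Phi_2+\sqrt{nL}\bigr).
\end{equation}

It remains to remove the term $\sqrt{nL}$. If $\Delta^2<200^3nL$, then $\Gamma^2=O(nL)$ and so $\sqrt{nL}=O(\Phi_1)$. If $\Delta^2\ge200^3nL$ and $\Delta<200s$, then $\Gamma=O(s)$ and so $\sqrt{nL}=O(\Phi_2)$. In the remaining case, use Proposition~\ref{prop:algorithm} in place of (\ref{eq:upper}).
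\end{proof}

\section{QMA Complexity}

We use the amplification theorem of Marriott and Watrous~\cite{MW}. If the completeness and soundness of a QMA protocol differ by a constant, then both errors can be reduced to $2^{-t}$ with the same witness length and a factor of $O(t)$ more queries.

\subsection{The lower bound}
The passage from protocols to polynomials is the one used in~\cite{Aar,ST}.

\begin{thm}\label{thm:qma-general}
For every $0<\alpha<1$ there is $c'>0$ with the following property. If $1\le\Delta\le(1-\alpha)r$ and $1\le m\le c'r$, then every QMA protocol for $\GS_{n,r,\Delta}$ with witness length $m$ has query cost $q=\Omega(\Phi(n,r,\Delta,m)/m)$.
\end{thm}

\begin{proof}
Take $L_0$ and $c$ from Theorem~\ref{thm:separator}. Put $c'=c/(1+L_0)$ and $L=m+L_0\le cr$. Reduce both errors to $e^{-3L}$, and run the verifier on the maximally mixed state. The resulting algorithm makes $O(mq)$ queries. It accepts positive instances with probability at least $2^{-m-1}\ge e^{-L}$ and negative instances with probability at most $e^{-3L}$. Its acceptance probability is thus an $L$-separator of degree $O(mq)$, and Theorem~\ref{thm:separator} applies.
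\end{proof}

For $\Delta=1$ and $r=\lfloor cn\rfloor$ with $0<c<1$, this gives $q=\Omega((n/m)^{3/4})$ and hence $m+q=\Omega(n^{3/7})$.

\subsection{A matching protocol}
Call a position $i$ a \emph{first occurrence} if $\phi(i')\ne\phi(i)$ for all $i'<i$. The set $F$ of first occurrences has the same size as the image of $\phi$. Merlin sends several copies of a superposition over $F$. Arthur estimates $|F|$ from the overlap with the uniform superposition, a known use of subset states (see, e.g.,~\cite{FK}). He also looks for a false claim in all the copies at once, with a single Grover search.

\begin{thm}\label{thm:protocol}
Fix $0<\delta<1$, and let $\Delta\ge\delta n$ and $1\le k\le n$. Then $\GS_{n,r,\Delta}$ has a QMA protocol with witness length $2k\lceil\log_2n\rceil$ and query cost $O(\sqrt{n/k})$.
\end{thm}

\begin{proof}
The witness consists of $k$ registers, each with basis $|i,y\rangle$ for $i\in[n]$ and $y\in[r]$. Put $\gamma=\delta/128$ and $\theta=\gamma\delta/2$. Arthur runs Test~A with probability $\gamma$ and Test~B otherwise.
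\begin{itemize}
\item[A.] Choose a register at random, and accept if it passes the projection onto $|\chi\rangle=n^{-1/2}\sum_i|i,\phi(i)\rangle$. This takes $O(1)$ queries.
\item[B.] Measure all the registers. Search for a position $i'$ such that $\phi(i')=y$ and $i'<i$ for some observed pair $(i,y)$, on the assumption that there are at least $\theta k$ solutions. Accept if none is found.
\end{itemize}
On a positive instance, Merlin puts $r^{-1/2}\sum_{i\in F}|i,\phi(i)\rangle$ in every register. Arthur accepts with probability exactly $a=1-\gamma+\gamma r/n$.

Now fix a negative instance and an arbitrary witness. Call $(i,y)$ a \emph{repeat} if $y=\phi(i)$ and $i\notin F$. Let $Z$ be the number of distinct repeats seen when all the registers are measured, and put $\zeta=\Exp Z/k\in[0,1]$. Sending a repeat to the preceding occurrence of its value is injective, so the search in Test~B has at least $Z$ solutions. Hence Test~B rejects with probability at least $\frac12\Pr[Z\ge\theta k]\ge(\zeta-\theta)/2$.

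To analyze Test~A, first measure the registers that were not chosen. This does not affect the acceptance probability $p_A$. Let $S$ be the set of positions of the repeats seen there, and let $\rho$ be the resulting state of the chosen register. Let $\Pi$ project onto the repeats with positions outside $S$. Splitting $|\chi\rangle$ according to whether $i\in F\cup S$ gives
\[
\sqrt{\langle\chi|\rho|\chi\rangle}\le\sqrt{|F|/n}+\sqrt{|S|/n}+\sqrt{\operatorname{tr}\Pi\rho}.
\]
Here $\Exp|S|/n\le\zeta$. Also, $\Exp\operatorname{tr}\Pi\rho$ is the probability that a random register shows a repeat seen in no other register, which is at most $\zeta$. Minkowski's inequality gives $\sqrt{p_A}\le\sqrt{|F|/n}+2\sqrt\zeta$, and so
\[
p_A\le\frac rn-\delta+8\sqrt\zeta\le\frac rn-\frac\delta2+\frac{32\zeta}\delta.
\]
Since $32\gamma/\delta=1/4\le(1-\gamma)/2$, Arthur accepts with probability at most
\[
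\gamma p_A+(1-\gamma)\left(1-\frac{\zeta-\theta}2\right)\le a-\frac{\gamma\delta}2+\frac\theta2=a-\frac{\gamma\delta}4.
\]
The gap is a constant, and amplification completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qma}]
For $\Delta\ge\delta n$ and $m\le n$, we have $\Phi(n,r,\Delta,m)=\Omega(n^{1/3}m^{2/3}+\sqrt{sm})$. Theorem~\ref{thm:qma-general} gives the lower bound for $m\le c'r$. For larger $m$, the claimed bound is a constant, and at least one query is needed.

For the upper bound, apply Theorem~\ref{thm:protocol} with $k=\lfloor m/(2\lceil\log_2n\rceil)\rfloor$. If $k=0$, ignore the witness and search for preimages of a constant number of random values, using $O(\sqrt n)$ queries. Minimizing $m+q$ gives the last assertion of the theorem.
\end{proof}

\section{Open Problems}
The QMA complexity of permutation testing itself still lies between $\Omega(n^{1/4})$ and $O(n^{1/3})$. For $r=n$, Theorem~\ref{thm:gap} shows that $L$-separators of degree $O(n^{1/3}L^{2/3})$ exist, so no degree bound for separators can close this gap. We conjecture that the better of the collision algorithm and Theorem~\ref{thm:protocol} is optimal, that is, that the query cost is $\tilde\Theta(\min\{n^{1/3},\sqrt{n/m}\})$.

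Two smaller questions remain. One is whether the factor $\sqrt{\log n}$ in Theorem~\ref{thm:qma} is necessary. The other is how Theorem~\ref{thm:gap} changes for $\Delta>1$ if the approximant may be unbounded on mappings that violate the promise.

\end{document}
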